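\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Bool}{\{0,1\}}
\newcommand{\Tri}{\{0,1,*\}}
\newcommand{\numCSP}{\#\mathrm{CSP}}
\newcommand{\numBIS}{\#\mathrm{BIS}}
\newcommand{\IM}{\mathrm{IM}_2}
\newcommand{\FP}{\mathbf{FP}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\APequiv}{\equiv_{\mathrm{AP}}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\pat}[3]{#1\langle #2,#3\rangle}

\title{The Complexity of Approximating Boolean \#CSP\\
       on Regular Instances of Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

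\begin{document}
\maketitle

\begin{abstract}
A CSP instance is $\Delta$-regular if every variable occurs exactly
$\Delta$ times, and its girth is the girth of its incidence graph. We
classify the complexity of approximately counting the solutions of
$\Delta$-regular instances of any prescribed girth, for every finite
Boolean constraint language and all sufficiently large $\Delta$.
Affine languages can be counted exactly in polynomial time. Any other
language definable by constants and implications gives a problem
equivalent to approximately counting independent sets in bipartite
graphs. For all remaining languages, it is $\NP$-hard to approximate
the number of solutions even within an exponential factor. The case of
one symmetric relation answers a question of Galanis and Goldberg about
two-spin systems on regular hypergraphs. The same three classes arise
when the girth is logarithmic in the number of variables, with the
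third class having no FPRAS unless $\NP=\RP$.
\end{abstract}


\section{Introduction}

An instance of a Boolean constraint satisfaction problem (CSP) is a
list of local conditions on variables that take the values $0$ and $1$.
The counting problem, \#CSP, asks how many assignments meet all the
conditions. Many partition functions from statistical physics have this
form. For example, if the variables are the vertices of a graph and no
edge may have both ends equal to $1$, then the solutions are the
independent sets, which are the configurations of the hard-core model.
If, instead, they are the vertices of a hypergraph and no hyper-edge
may be monochromatic, then the solutions are the proper
$2$-colourings.

The complexity of counting depends on which relations may be used and
on how the constraints may overlap. We allow any fixed set of relations
and require the overlaps to be as uniform as possible: all variables
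occur equally often, and there are no short cycles. Formal definitions
are in Section~\ref{sec:prelim}.

\subsection{Counting CSP}

Write $\numCSP(\Gamma)$ for the counting problem whose constraints use
relations from a set $\Gamma$. Creignou and Hermann~\cite{CH} proved
that it is solvable in polynomial time when $\Gamma$ is affine and is
$\#\mathbf{P}$-complete otherwise. For approximate counting there are
three classes, identified by Dyer, Goldberg and Jerrum~\cite{DGJ}.
Besides the affine languages, there are those contained in $\IM$, the
class of relations definable by constants and implications. A
non-affine language of this kind gives a problem equivalent to
$\numBIS$, the problem of counting independent sets in bipartite
graphs. Every other language is as hard as counting the solutions of an
arbitrary Boolean formula.

\subsection{Bounded degree}

The degree of a variable is its number of occurrences. Dyer, Goldberg,
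Jalsenius and Richerby~\cite{DGJR} showed that the three classes
survive a bound on the degree, provided that $\Gamma$ contains both
constants. Constants are missing from most spin systems, and without
them the situation is more delicate. Galanis and Goldberg~\cite{GG}
considered a single symmetric relation, which is the same thing as an
unweighted two-spin system on uniform hypergraphs. They proved that,
unless the relation is affine, approximation within an exponential
factor is $\NP$-hard once the degree bound is large enough. Galanis,
Goldberg and Yang~\cite{GGY} then obtained the full trichotomy at large
degree bounds for all Boolean languages, again with an exponential
factor in the hard case. Their theorem remains true if no constraint
may repeat a variable.

\subsection{Regular instances}

Thresholds for approximate counting on graphs are governed by phase
transitions on the infinite regular tree~\cite{Weitz,SS}, so regular
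instances without short cycles are of particular interest. For graphs,
the hardness theorem of Sly and Sun~\cite{SS} does hold on regular
inputs, and Narang~\cite{Narang} has recently shown $\numBIS$-hardness
of the hard-core model on regular bipartite graphs. Less is known for
larger arities. Qiu and Wang~\cite{QW} proved hardness for independent
sets in bounded-degree hypergraphs whose hyper-edges meet in at most
one vertex. The gadgets of~\cite{GG} are not regular, and Galanis and
Goldberg asked whether their theorem holds for $\Delta$-regular
hypergraphs \cite[Section~1, footnote~1]{GG}. To our knowledge, this
question has remained open.

An instance cannot simply be padded until it is regular. A hyper-edge
may not be listed twice, and a new hyper-edge usually biases the
vertices that it contains. Regularity can even make a counting problem
easy: for large $\Delta$, dominating sets can be approximately counted
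in $\Delta$-regular graphs, although this is $\NP$-hard in graphs of
maximum degree $\Delta$~\cite{BGGGS}.

\subsection{Our result}

Our main result, Theorem~\ref{thm:main}, says that the trichotomy
of~\cite{GGY} holds for $\Delta$-regular instances of girth greater
than $g$, for all large $\Delta$ and every $g$. The threshold on
$\Delta$ does not depend on $g$. In particular, the answer to the
question of Galanis and Goldberg is yes, even for hypergraphs that look
like a regular hypertree up to any fixed radius
(Corollary~\ref{cor:sym}). Theorem~\ref{thm:log} extends the
classification to girth $\Omega(\log n)$, which is the largest possible
order.

We divide the non-affine languages into two kinds. A language of the
first kind can \emph{freeze} a variable, so that one occurrence of it
cannot be changed on its own. Such a language simulates equality
exactly, and we obtain a reduction from arbitrary instances to regular
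instances of large girth that preserves the number of solutions. The
classifications of~\cite{DGJ,GGY} then transfer. A language of the
second kind contains a relation that is \emph{flexible} in every
non-constant coordinate. Here we do not attempt to preserve the count.
On our regular instances, its logarithm is determined, up to a small
error, by an optimisation problem over the three values $0$, $1$ and
``free''. We prove that this problem is always hard to approximate.

Several of the tools are adapted from earlier work. The removal of a
degree bound by simulating equality is used as in~\cite{DGJR}, and
exact simulation of equality is also central to~\cite{GGY}. Our random
construction is a counting version of the sparse incomparability
lemma~\cite{FV,NZ,Kun}, and we remove short cycles by switching, in the
manner of Erd\H{o}s and Sachs~\cite{ES}. Luby and Vigoda~\cite{LV}
deduced hardness of counting from hardness of optimisation by replacing
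each vertex with a large set of vertices. The notion of expressibility
in Section~\ref{sec:flex} is a limiting form of the one used for valued
constraints~\cite{CCJK}.


\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic notation}

Logarithms are to base $2$ and $[N]=\{1,\dots,N\}$. The binary entropy
function is denoted by $h$. For $\varepsilon\le 1/2$, the set $[N]$ has
at most $2^{h(\varepsilon)N}$ subsets of size at most $\varepsilon N$.

For $a\in\Bool^r$, let $\bar a$ be its complement and let $a^{(i)}$ be
the result of flipping only its $i$th bit. Given variables $x$ and $y$,
let $\pat{a}{x}{y}$ be the tuple that has $x$ where $a$ has $0$, and $y$
where $a$ has $1$. A relation $R\subseteq\Bool^r$ is \emph{$0$-valid}
if it contains the all-zero tuple and \emph{$1$-valid} if it contains
the all-one tuple. It is \emph{monotone} if it is closed upwards in the
coordinatewise order and \emph{antitone} if it is closed downwards. A
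coordinate is \emph{constant} if all tuples of $R$ agree there.

A relation is \emph{affine} if it is defined by linear equations
modulo~$2$. It is in $\IM$ if it is defined by a conjunction of
conditions $x_p=0$, $x_p=1$ and $x_p\to x_q$. Equivalently, it is
closed under coordinatewise $\wedge$ and $\vee$ (see \cite{CKZ,DGJ}).

\subsection{Boolean constraint satisfaction problems}

A \emph{constraint language} $\Gamma$ is a finite set of Boolean
relations. We call it affine if all its members are. An \emph{instance}
$J$ over $\Gamma$ has a finite set $V(J)$ of variables and a finite
multiset of constraints $R(v_1,\dots,v_r)$, where $R\in\Gamma$ and the
$v_p$ are variables, not necessarily distinct. We write $Z(J)$ for the
number of solutions.

An \emph{occurrence} of a variable $v$ is a pair $(e,p)$ such that $v$
is in position $p$ of the constraint $e$. The number of occurrences of
$v$ is $\deg(v)$, and $\size{J}=\sum_v\deg(v)$. The instance is
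\emph{$\Delta$-regular} if every degree is $\Delta$. The
\emph{incidence graph} is the bipartite multigraph on the variables and
constraints with one edge for each occurrence. The \emph{girth} of $J$
is the length of a shortest cycle in this graph, where two parallel
edges form a cycle of length two. The problem
$\numCSP_{\Delta,g}(\Gamma)$ is $\numCSP(\Gamma)$ restricted to
$\Delta$-regular instances of girth greater than $g$.

\subsection{Hypergraphs}

A relation is \emph{symmetric} if it is invariant under all
permutations of its coordinates. Let $R$ be symmetric, with arity
$k\ge2$. In an instance over $\{R\}$ of girth greater than four, no
constraint repeats a variable and no two constraints share two
variables. The instance is therefore a simple $k$-uniform hypergraph
$H$, and $Z(H)$ is the partition function of the two-spin system
defined by $R$.

\subsection{Approximation complexity}

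An \emph{FPRAS} is a randomised algorithm that, given an instance and
$\xi>0$, estimates $Z$ within a factor $1+\xi$ with probability at
least $3/4$, in time polynomial in the input size and $1/\xi$. An
\emph{AP-reduction} is a polynomial-time randomised oracle reduction
that turns such estimates for one problem into such estimates for
another~\cite{DGGJ}. We write $\APequiv$ when there are AP-reductions
both ways. To approximate $Z$ \emph{within $c^n$} is to output, for an
instance with $n$ variables, a number between $c^{-n}Z$ and $c^nZ$.

We use two known theorems.

\begin{theorem}
\label{thm:known}
Let $\Gamma$ be a constraint language.
\begin{enumerate}
\item If $\Gamma$ is affine, then $\numCSP(\Gamma)\in\FP$~\cite{CH}.
\item If $\Gamma\subseteq\IM$ is not affine, then
  $\numCSP(\Gamma)\APequiv\numBIS$~\cite{DGJ}.
\item Otherwise, there are $d$ and $c>1$ such that approximating
  $\numCSP(\Gamma)$ within $c^n$ is $\NP$-hard on instances whose
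  degrees are at most $d$~\cite[Theorem~1]{GGY}.
\end{enumerate}
\end{theorem}

Let $\alpha(G)$ be the largest size of an independent set in a graph
$G$. The second theorem is the APX-hardness of computing $\alpha$ on
cubic graphs~\cite{AK}. It can be stated additively because an
$n$-vertex cubic graph has $\alpha(G)\ge n/4$.

\begin{theorem}
\label{thm:apx}
For some $\gamma>0$, it is $\NP$-hard to approximate $\alpha(G)$ within
additive error $\gamma n$ for $n$-vertex cubic graphs $G$.
\end{theorem}


\section{Classes of relations}
\label{sec:classes}

A tuple in $\Tri^r$ is a \emph{box} of $R$ if every way of replacing
its stars by bits, independently of one another, gives a tuple of $R$.
We call $R$ \emph{flexible} if, for each non-constant coordinate $i$,
some box of $R$ has a star at $i$.

Let $\sigma$ be a solution of an instance. A variable $v$ is
\emph{frozen} in $\sigma$ if there are a constraint $R(v_1,\dots,v_r)$
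and a position $i$ such that $v_i=v$ and
\[
  (\sigma(v_1),\dots,\sigma(v_r))^{(i)}\notin R .
\]
Only position $i$ is flipped here, even if $v$ also appears in other
positions. An instance is \emph{frozen} if every variable is frozen in
every solution. A \emph{freezer} is a frozen instance with a
distinguished variable $x$ and exactly two solutions $\sigma_0$ and
$\sigma_1$, where $\sigma_s(x)=s$.

\begin{lemma}
\label{lem:rigid}
If $R$ is not flexible, then there is a freezer over $\{R\}$.
\end{lemma}

\begin{proof}
Let $i$ be a non-constant coordinate at which no box has a star. Then
$a^{(i)}\notin R$ for all $a\in R$. Hence an instance is frozen
provided that each of its variables appears in position $i$ of some
constraint. All the instances below have this property.

\smallskip\noindent
\textbf{Case 1.} \emph{$R$ is $0$-valid and $1$-valid.}
The single constraint $R(x,\dots,x)$ is a freezer.

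\smallskip\noindent
\textbf{Case 2.} \emph{$R$ is valid for exactly one value.}
By symmetry, assume that it is $0$-valid. Choose $b\in R$ with $b_i=1$
and take the constraints $R(z,\dots,z)$ and $R(\pat{b}{z}{x})$. The
first forces $z=0$, and the second then allows both values of $x$.

\smallskip\noindent
\textbf{Case 3.} \emph{$R$ is neither $0$-valid nor $1$-valid.}
Consider the instance
\begin{equation}
\label{eq:P}
  P(z_0,z_1)=\bigwedge_{a\in R}R(\pat{a}{z_0}{z_1}).
\end{equation}
Both variables appear in position $i$. The pair $(z_0,z_1)=(0,1)$ is a
solution, while $(0,0)$ and $(1,1)$ are not. If $(1,0)$ is a solution,
then $P$ is a freezer. We may therefore assume that $P$ forces $z_0=0$
and $z_1=1$.

Choose $a,b\in R$ with $a_i=0$ and $b_i=1$ at the least possible
Hamming distance. Let $Q(x,y)$ be the $R$-constraint whose $p$th
variable is $z_0$, $z_1$, $x$ or $y$ according as $(a_p,b_p)$ is
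$(0,0)$, $(1,1)$, $(0,1)$ or $(1,0)$. If $y$ does not appear, then
$P\wedge Q$ is a freezer. Suppose that it does. The choices
$(x,y)=(0,1)$ and $(1,0)$ give the tuples $a$ and $b$. The choice
$(0,0)$ gives a tuple whose $i$th bit is $0$ and which is closer to $b$
than $a$ is, so this tuple is not in $R$. The choice $(1,1)$ fails in
the same way. Thus $P\wedge Q(x,y)\wedge Q(y,x)$ is a freezer.
\end{proof}

\begin{lemma}
\label{lem:im}
If $R\in\IM$ is not affine, then there is a freezer over $\{R\}$.
\end{lemma}

\begin{proof}
Take one $R$-constraint, with $z_0$ at the coordinates that are
constantly $0$, with $z_1$ at those that are constantly $1$, and with
$x$ elsewhere. Omit $z_0$ or $z_1$ if it does not appear. These two
variables are forced and frozen. Both values of $x$ are allowed,
because the meet and the join of all tuples of $R$ belong to $R$.

A formula defining $R$ must contain an implication $x_p\to x_q$ between
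two distinct non-constant coordinates. Otherwise $R$ would be a
subcube, and so affine. Flipping position $p$ violates this implication
when $x=0$, and flipping position $q$ violates it when $x=1$. Hence $x$
is frozen in both solutions.
\end{proof}

Applying the two lemmas to a non-affine member of $\Gamma$ gives the
division into cases that we need.

\begin{corollary}
\label{cor:split}
If $\Gamma$ is not affine, then either there is a freezer over
$\Gamma$, or $\Gamma$ contains a flexible relation that is neither
affine nor in $\IM$.\qed
\end{corollary}


\section{Simulating equality}
\label{sec:equality}

A freezer lets us copy a variable without changing the number of
solutions. As in~\cite{DGJR}, we use the copies to lower the degree. We
also obtain an instance that is frozen.

\begin{proposition}
\label{prop:equality}
Suppose that there is a freezer over $\Gamma$. Then there is a constant
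$d$ such that any instance $J$ over $\Gamma$ can be transformed in
polynomial time into a frozen instance $J'$ over $\Gamma$, with all
degrees between $1$ and $d$, such that $Z(J')=Z(J)$ and
$\size{J'}=O(|V(J)|+\size{J})$.
\end{proposition}

\begin{proof}
Let $F$ be the freezer. For $s\in\Bool$, fix an occurrence $(e_s,i_s)$
of $x$ which shows that $x$ is frozen in $\sigma_s$. For a new variable
$y$, let $E(y)$ consist of two constraints: for each $s$, a copy of
$e_s$ with $y$ in place of $x$ at position $i_s$ only. Suppose that the
variables of $F$ take the values $\sigma_s$. Then $y=s$ satisfies both
constraints of $E(y)$, and $y=1-s$ violates the copy of $e_s$. So
$F\wedge E(y)$ has exactly two solutions, and $y=x$ in both.

For each variable $v$ of $J$, take $m=\max(\deg(v),1)$ disjoint copies
of $F$, with distinguished variables $x_1,\dots,x_m$. For $j<m$, attach
$E(x_{j+1})$ to the $j$th copy. This chain has exactly two solutions,
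one with all $x_j=0$ and one with all $x_j=1$. Replace the $j$th
occurrence of $v$ in $J$ by $x_j$.

The solutions of the resulting instance $J'$ correspond bijectively to
those of $J$. Every variable of $J'$ lies in a copy of $F$, so $J'$ is
frozen. The degrees are bounded in terms of $F$, and the size is
linear.
\end{proof}


\section{Constructing regular instances}
\label{sec:regular}

A \emph{box solution} of an instance $J$ is a map
$\beta\colon V(J)\to\Tri$ such that $(\beta(v_1),\dots,\beta(v_r))$ is
a box of $R$ for every constraint $R(v_1,\dots,v_r)$. Replacing a star
by a bit preserves this property. Define
\[
  \val(\beta)=\sum_{v\,:\,\beta(v)=*}\deg(v),
\]
the total number of stars seen by the constraints. Let $\opt(J)$ be the
largest value of a box solution, or $-\infty$ if there is none. We will
turn $J$ into a regular instance whose solutions follow the box
solutions of $J$. The first ingredient is a sparse family of tuples
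that mixes well.

\begin{lemma}
\label{lem:random}
Let $k\ge2$ and $0<\varepsilon\le(4k)^{-2}$. There is an integer $D>k$
such that, for every $C\ge1$, there are $\kappa_1>0$ and a randomised
algorithm with the following properties. In time polynomial in $N$, it
outputs lists $H_1,\dots,H_C$ of tuples from $[N]^k$ such that
\begin{itemize}
\item[\textup{(H1)}] each element of $[N]$ appears at most $D$ times in
  each position of each $H_\ell$;
\item[\textup{(H2)}] the incidence graph of $[N]$ with all the tuples
  of all the lists has girth greater than $\kappa_1\log N$.
\end{itemize}
With probability tending to $1$ as $N\to\infty$, every $H_\ell$ also
satisfies the following.
\begin{itemize}
\item[\textup{(H3)}] If $A_1,\dots,A_k\subseteq[N]$ each have size at
  least $\varepsilon N$, then $H_\ell$ contains a tuple from
  $A_1\times\dots\times A_k$.
\item[\textup{(H4)}] If $S_1,\dots,S_k\subseteq[N]$ and $i\in[k]$ are
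  such that $1\le|S_i|\le\varepsilon N$ and $|S_p|\le|S_i|$ for all
  $p$, then $H_\ell$ contains a tuple $u$ with $u_i\in S_i$ and
  $u_p\notin S_p$ for all $p\ne i$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $D=\lceil 2k(4/\varepsilon)^{k+1}\rceil$, $M=CDk$,
$\kappa_1=1/(10\log M)$ and $g=\lfloor\kappa_1\log N\rfloor$, so that
$M^g\le N^{1/10}$. Choose independent uniform permutations
$\pi_{\ell,j,p}$ of $[N]$, for $\ell\in[C]$, $j\in[D]$ and $p\in[k]$.
Let $H'_\ell$ list the $DN$ tuples
\[
  (\pi_{\ell,j,1}(t),\dots,\pi_{\ell,j,k}(t)),
  \qquad j\in[D],\ t\in[N].
\]
While the incidence graph has a cycle of length at most $g$, delete one
tuple on that cycle. The remaining lists are the $H_\ell$, and they
satisfy (H1) and (H2).

\smallskip\noindent
\emph{The deleted tuples.}
Fix a connected bipartite multigraph with $v$ vertices and
$m=O(\log N)$ edges. A possible copy of it in the original incidence
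graph is specified by choosing which side represents the tuples, a
label $(\ell,j,p)$ for each edge and an index in $[N]$ for each vertex.
The copy is present with probability at most $(N-m)^{-m}$. So the
expected number of copies is $O(M^mN^{v-m})$.

In particular, the expected number of cycles of length at most $g$ is
$O(gN^{1/10})$. With probability $1-o(1)$, therefore, at most $\sqrt N$
tuples are deleted. Suppose next that some element lies in two deleted
tuples. They were deleted from distinct cycles, so there is a connected
subgraph with at most $2g+2$ edges that has more edges than vertices. A
minimal such subgraph has $m=v+1$ and consists of at most three paths
or cycles, so it has one of $O(g^3)$ shapes. The expected number of
these subgraphs is $O(g^3M^{2g+2}/N)=o(1)$. Hence, with probability
$1-o(1)$, each element lies in at most one deleted tuple.

\smallskip\noindent
\emph{Property \textup{(H3)}.}
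Fix $\ell$ and sets $A'_1,\dots,A'_k$ of size at least
$\varepsilon N/2$. For each $j$, reveal in turn the tuples with
$t\le\varepsilon N/4$. Whatever has been revealed before, each one lies
in $\prod_pA'_p$ with probability at least $(\varepsilon/4)^k$. So
$H'_\ell$ misses this product with probability at most
\[
  \exp\bigl(-D(\varepsilon/4)^k\lfloor\varepsilon N/4\rfloor\bigr)
  \le\exp(-2kN+O(1)).
\]
There are at most $C2^{kN}$ choices, so with probability $1-o(1)$ no
such product is missed. To deduce (H3), obtain $A'_p$ from $A_p$ by
removing the at most $k\sqrt N$ elements of deleted tuples.

\smallskip\noindent
\emph{Property \textup{(H4)}.}
Enlarging the other sets, we may assume that all $S_p$ have the same
size $m$. Put $y=m/N$, so that $4k\sqrt y\le1$. Condition on the
permutations $\pi_{\ell,j,i}$ for $j\in[D]$. Exactly $Dm$ tuples $u$ of
$H'_\ell$ have $u_i\in S_i$. Call one of them \emph{bad} if
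$u_p\in S_p$ for some $p\ne i$. At most $m$ of the $Dm$ tuples are
deleted, so (H4) can fail for these sets only if $(D-1)m$ of them are
bad.

A random permutation maps $q$ given points into $S_p$ with probability
at most $y^q$. Choosing the bad tuples and a position $p$ for each, we
find that $(D-1)m$ tuples are bad with probability at most
\[
  2^{Dm}(ky)^{(D-1)m}\le(4ky)^{(D-1)m}\le y^{(D-1)m/2}\le y^{3km}.
\]
There are at most $Ck(3/y)^{km}$ choices of $\ell$, $i$ and the sets,
and $(3y^2)^k\le y$. The total probability is thus at most
$Ck\sum_{1\le m\le\varepsilon N}(m/N)^m=o(1)$.
\end{proof}

The second ingredient lets us add constraints without creating short
cycles.

\begin{lemma}
\label{lem:switch}
Let $I$ be an instance whose degrees and arities are at most
$\Delta$, where $\Delta\ge2$. Suppose that its variables are
partitioned into \emph{clouds}, each of size greater than
$\Delta^{g+3}$, and its constraints into \emph{old} and \emph{new}
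ones. Suppose also that every variable occurs in a new constraint and
that the old constraints alone have girth greater than $g$. Then the
girth can be made greater than $g$, in polynomial time, by repeatedly
exchanging two occurrences, in new constraints, of variables from the
same cloud.
\end{lemma}

\begin{proof}
Suppose that the girth is $q\le g$, and take a cycle of length $q$. It
contains an edge $wf$, where $w$ is a variable and $f$ is a new
constraint. At most $\Delta^{g+3}$ vertices are within distance $g+2$
of $w$, so some $w'$ in the cloud of $w$ is further away. Let $f'$ be a
new constraint containing $w'$. Every path from $\{w,f\}$ to
$\{w',f'\}$ has length greater than $g$. Replace the edges $wf$ and
$w'f'$ by $w'f$ and $wf'$. This preserves the degrees and the
hypotheses, and destroys the chosen cycle.

Consider a cycle created by the exchange. If it contains a path of
unchanged edges from $\{w,f\}$ to $\{w',f'\}$, its length exceeds $g$.
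Otherwise it uses both added edges, together with a path from $w$ to
$f$ and a path from $w'$ to $f'$. Each of these paths formed a cycle
with one of the removed edges, so has length at least $q-1$. The
created cycle then has length at least $2q$.

Thus the number of cycles of length $q$ falls, and no shorter cycle
appears. At any time there are at most $|V(I)|\Delta^q\le|V(I)|^2$
cycles of length $q$, so polynomially many exchanges suffice.
\end{proof}

\begin{theorem}
\label{thm:blowup}
Let $k\ge2$, $d\ge1$ and $0<\varepsilon\le(4k)^{-2}$. There is a
$\Delta_0$ such that, for each $\Delta\ge\Delta_0$, there are
$\kappa>0$ and $N_0$ with the following property. Let $N\ge N_0$ and
let $J$ be an instance with arities at most $k$ and degrees between $1$
and $d$. A randomised algorithm, running in time polynomial in $N$ and
$\size{J}$, constructs a $\Delta$-regular instance $I$ over the same
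relations, with $N\size{J}$ variables and girth greater than
$\kappa\log N$. With probability at least $9/10$,
\begin{enumerate}
\item[\textup{(a)}]
  $N\opt(J)\le\log Z(I)\le N\opt(J)+(h(\varepsilon)N+2)\size{J}$, and
\item[\textup{(b)}] if $J$ is frozen, then $Z(I)=Z(J)$.
\end{enumerate}
For each fixed $N\ge N_0$, there is a deterministic algorithm for which
\textup{(a)} and \textup{(b)} always hold.
\end{theorem}

\begin{proof}
Take $D$ from Lemma~\ref{lem:random}, and put $\Delta_0=Dd^k+1$ and
$C=kd^k$. Let $\kappa=\min\{\kappa_1,1/(2\log\Delta)\}$ and
$g=\lfloor\kappa\log N\rfloor$. Choose $N_0>\Delta^6$ so that (H3) and
(H4) hold with probability at least $9/10$ whenever $N\ge N_0$. Then
$N>\Delta^{g+3}$. The lists $H_\ell$ are the only random part of the
construction. When $N$ is fixed, lists satisfying (H1)--(H4) can be
built into the algorithm.

\smallskip\noindent
\emph{Variables.}
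For each occurrence $\omega$ in $J$, the instance $I$ has a
\emph{block} of variables $\{\omega\}\times[N]$. The cloud of
$v\in V(J)$ is the union of the $\deg(v)$ blocks belonging to
occurrences of $v$. Every constraint of $I$ will have a \emph{type}
$e=R(v_1,\dots,v_r)$, which is a constraint of $J$. This means that it
uses the relation $R$ and that its $p$th variable lies in the cloud of
$v_p$.

\smallskip\noindent
\emph{Old constraints.}
A \emph{link} consists of a constraint $e=R(v_1,\dots,v_r)$ of $J$ and,
for each $p$, a choice of any occurrence $\omega_p$ of $v_p$. Each
constraint has at most $d^k$ links, and each occurrence is chosen at
most $d^k$ times over all links and positions. We can therefore colour
the links greedily with $C$ colours so that links sharing an occurrence
have different colours. For each link, with colour $\ell$ say, and each
$u\in H_\ell$, add the constraint
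\[
  R\bigl((\omega_1,u_1),\dots,(\omega_r,u_r)\bigr).
\]
By (H1), each variable now has degree at most $Dd^k<\Delta$.

Map each variable $(\omega,t)$ to $t$, and each old constraint to the
tuple $u\in H_\ell$ that produced it. This maps the incidence graph of
the old constraints to the graph in (H2). By the choice of colours,
distinct edges at any vertex have distinct images. So a cycle maps to a
closed non-backtracking walk of the same length, and the old
constraints have girth greater than $g$.

\smallskip\noindent
\emph{New constraints.}
There are at most $d^kDN<\Delta N$ old constraints of each type. Add
new constraints, with their positions still empty, until there are
exactly $\Delta N$ of each type. The number of positions, filled or
empty, that belong to the cloud of $v$ is $\Delta N\deg(v)$. This is
$\Delta$ times the size of the cloud, so we can fill the empty
positions in such a way that every variable has degree $\Delta$. Every
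variable then occurs in a new constraint. Lemma~\ref{lem:switch} makes
the girth greater than $g$ without changing types, degrees or old
constraints. This completes the construction of $I$. From now on,
assume (H3) and (H4).

\smallskip\noindent
\emph{Proof of \textup{(a)}.}
Let $\beta$ be a box solution of $J$. Give the whole cloud of $v$ the
value $\beta(v)$ if this is a bit, and arbitrary values if it is a
star. Every constraint of $I$ is satisfied, because of its type. Hence
$Z(I)\ge2^{N\val(\beta)}$.

Conversely, let $\tau$ be a solution of $I$. Call a bit \emph{popular}
for $v$ if $\tau$ takes it at least $\varepsilon N$ times on some block
in the cloud of $v$. At least one bit is popular. Let
$\beta_\tau(v)$ be the popular bit if there is only one, and $*$
otherwise. Take a constraint $R(v_1,\dots,v_r)$ of $J$ and, for each
$p$, a bit $a_p$ that is popular for $v_p$. The blocks witnessing this
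form a link. By (H3), with $A_p=[N]$ for $p>r$, some old constraint of
this link receives the values $(a_1,\dots,a_r)$. This tuple is
therefore in $R$, and so $\beta_\tau$ is a box solution.

There are at most $3^{|V(J)|}\le2^{2\size{J}}$ box solutions $\beta$.
Given $\beta_\tau=\beta$, there are at most $2^N$ possibilities for
$\tau$ on each of the $\val(\beta)$ blocks of starred variables. On any
other block, $\tau$ differs from the popular bit in fewer than
$\varepsilon N$ places, which leaves at most $2^{h(\varepsilon)N}$
possibilities. The upper bound follows.

\smallskip\noindent
\emph{Proof of \textup{(b)}.}
A frozen instance has no box solution $\beta$ with a star. Indeed,
replacing all stars by bits would give a solution in which the starred
variables are not frozen. So, for each solution $\tau$ of $I$, the map
$\sigma=\beta_\tau$ is an ordinary solution of $J$. For an occurrence
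$\omega$ of $v$, let
\[
  S_\omega=\{t\in[N]:\tau(\omega,t)\ne\sigma(v)\}.
\]
Then $|S_\omega|<\varepsilon N$. Choose $\omega$ with $|S_\omega|$ as
large as possible, and suppose that $S_\omega$ is non-empty. Let $v$ be
its variable and let $(e,i)$ be an occurrence which shows that $v$ is
frozen in $\sigma$. Take any link of $e$ with $\omega_i=\omega$. Apply
(H4) to the sets $S_{\omega_1},\dots,S_{\omega_r}$, padded with empty
sets. It gives an old constraint on which $\tau$ disagrees with
$\sigma$ in position $i$ and nowhere else. That constraint is violated,
a contradiction.

So every solution of $I$ is obtained by copying a solution of $J$ to
the clouds. Each solution of $J$ gives a different solution of $I$ in
this way, and hence $Z(I)=Z(J)$.
\end{proof}


\section{Flexible relations}
\label{sec:flex}

Throughout this section, $R$ is a flexible relation that is neither
affine nor in $\IM$, and all instances are over $\{R\}$. We show that
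$\opt$ is hard to approximate.

A \emph{gadget} $G$ is an instance with a list of $m$ distinct
\emph{terminal} variables. Define
$\val_G\colon\Tri^m\to[-\infty,\infty)$ to be the largest value of a
box solution with the given values on the terminals, or $-\infty$ if
there is none. A function with values in $[-\infty,\infty)$ is
\emph{expressible} if it is a pointwise limit of functions
$\lambda\val_G+\mu$, where $\lambda>0$ is rational and $\mu$ is real.
The gadget, $\lambda$ and $\mu$ may all vary along the sequence.

The value of a box solution is a sum over the constraints. So gluing
gadgets along their terminals adds their functions, and repeating every
constraint $j$ times multiplies the function by $j$. In particular, any
two of the coefficients $\lambda$ can be made equal. Also, addition and
maximum are continuous on $[-\infty,\infty)$. It follows that the
expressible functions are closed under sums, positive rational
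multiples, addition of constants, pointwise limits, identification of
arguments and maximisation over an argument.

We call a relation on $\Tri$ expressible if the function that is $0$ on
it and $-\infty$ elsewhere is expressible. Such relations are closed
under conjunction and existential quantification. We have two ways to
obtain them.
\begin{itemize}
\item The set of boxes of $R$ is expressible: take a single constraint
  and let $\lambda\to0$.
\item If $\varphi$ is expressible and not identically $-\infty$, then
  so is its set of maximisers: take the limit of
  $j(\varphi-\max\varphi)$ as $j\to\infty$.
\end{itemize}

\begin{lemma}
\label{lem:star}
The function $\ind{x=*}$ is expressible.
\end{lemma}

\begin{proof}
Since $R$ is not affine, it has a non-constant coordinate $i$. Since it
is flexible, there is a tuple $a$ with $a,a^{(i)}\in R$.

Suppose first that $R$ is antitone. Then we can take $a$ to be the
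all-zero tuple. Also, $R$ is not $1$-valid, as it is not the complete
relation. So the constraint $R(z,\dots,z)$ forces $z=0$ in every box
solution. Add a constraint with $x$ in position $i$ and $z$ elsewhere.
With terminal $x$, this gadget has the function $\ind{x=*}$. The
monotone case is symmetric.

Now suppose that $R$ is neither monotone nor antitone, and consider the
instance $P(z_0,z_1)$ of~\eqref{eq:P}. We claim that no box solution of
$P$ has a star. Suppose that $z_1=*$. We may assume that $z_0$ is a
bit. If $z_0=0$, then $R$ contains everything below each of its tuples,
so it is antitone. If $z_0=1$, then $R$ contains everything above
$\bar b$, for each $b\in R$. In particular, $R$ is closed under
complement. Applying the same statement to $\bar b$ then shows that $R$
is monotone. The case $z_0=*$ is symmetric, and the claim follows.

Add to $P$ the constraint $R(\pat{a}{z_0}{z_1})$ with its $i$th
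variable replaced by $x$. When $(z_0,z_1)=(0,1)$, all three values of
$x$ are allowed. Only $x$ can be a star, and it has degree one. So this
gadget has the function $\ind{x=*}$.
\end{proof}

The next lemma finds two values that behave like ``in'' and ``out'' for
an independent set.

\begin{lemma}
\label{lem:nand}
There are distinct $s,t\in\Tri$ such that $\ind{x=s}$ is expressible
and some expressible binary relation contains $(s,t)$, $(t,s)$ and
$(t,t)$ but not $(s,s)$.
\end{lemma}

\begin{proof}
Call a set of coordinates \emph{free} if some box of $R$ has stars at
all of them. The set of all non-constant coordinates is not free, since
otherwise $R$ would be a subcube. Let $T$ be a minimal subset of it
that is not free. By flexibility, $T$ contains two distinct coordinates
$p$ and $q$.

Let $F$ be the set of pairs $(x,y)$ such that some box of $R$ has $x$
at $p$, has $y$ at $q$ and has stars on $T\setminus\{p,q\}$. By
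Lemma~\ref{lem:star}, the unary relation $\{*\}$ is expressible, and
hence so is $F$. We have $(*,*)\notin F$. By the minimality of $T$, the
sets
\[
  A=\{x\in\Bool:(x,*)\in F\}\quad\text{and}\quad
  B=\{y\in\Bool:(*,y)\in F\}
\]
are non-empty. Also, a pair in $F$ stays in $F$ if a star is replaced
by a bit.

\smallskip\noindent
\textbf{Case 1.} \emph{$A$ and $B$ intersect.}
Take $s=*$ and $t\in A\cap B$, and use the relation $F$.

\smallskip\noindent
\textbf{Case 2.} \emph{$A$ and $B$ are disjoint.}
Exchanging $p$ and $q$ if necessary, assume that $A=\{0\}$ and
$B=\{1\}$. Then $(x,1)\in F$ for every $x\in\Tri$, while $(x,*)\in F$
exactly when $x=0$. Therefore
\[
  \ind{x=0}=\max\{\ind{y=*}:(x,y)\in F\}
\]
is expressible. By the symmetric argument, so is $\ind{y=1}$. Taking
maximisers of these two functions and of their sum, we express the
unary relations $\{0\}$, $\{1\}$ and $\Bool$. So $R$ itself is
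expressible, as is every relation obtained from it by fixing and
identifying coordinates.

As $R\notin\IM$, there are $a,b\in R$ such that $a\wedge b$ or
$a\vee b$ is not in $R$. Fix the coordinates where $a$ and $b$ agree to
their common values. Put $x$ at the coordinates $j$ with
$(a_j,b_j)=(1,0)$ and $y$ at those with $(a_j,b_j)=(0,1)$. This gives
an expressible relation $S\subseteq\Bool^2$ that contains $(1,0)$ and
$(0,1)$ and omits at least one of $(0,0)$ and $(1,1)$.

\smallskip\noindent
\textbf{Case 2.1.} \emph{$S$ omits exactly one pair, $(s,s)$.}
Take $t=1-s$ and use the relation $S$.

\smallskip\noindent
\textbf{Case 2.2.} \emph{$S$ is disequality.}
The function
\[
  \ind{x=x'=0}=\max\{\ind{y=*}:(x,y)\in F,\ (x',y)\in F\}
\]
is expressible. Add $\ind{x'=1}$ and restrict $x$ and $x'$ to $\Bool$.
The maximisers are exactly the pairs satisfying $x\to x'$. So the
relation $\exists x'\,\bigl((x\to x')\wedge S(x',y)\bigr)$ is
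expressible. It is $\{(0,0),(0,1),(1,0)\}$, and we take $s=1$ and
$t=0$.
\end{proof}

\begin{proposition}
\label{prop:opt}
There are $d$ and $\delta>0$ such that it is $\NP$-hard to approximate
$\opt(J)$ within additive error $\delta\size{J}$, for instances $J$
over $\{R\}$ that have a box solution and have all degrees between $1$
and $d$.
\end{proposition}

\begin{proof}
Let $\eta=\gamma/5$, with $\gamma$ as in Theorem~\ref{thm:apx}. By
Lemma~\ref{lem:nand}, there are fixed gadgets $G_1$ and $G_2$, and
functions $\psi_j=\lambda\val_{G_j}+\mu_j$ with a common $\lambda$,
such that
\begin{itemize}
\item $|\psi_1(x)-\ind{x=s}|\le\eta$ for every $x$;
\item $\psi_2\le\eta$ everywhere, and $\psi_2(s,s)\le-1$;
\item $\psi_2\ge-\eta$ at $(s,t)$, $(t,s)$ and $(t,t)$.
\end{itemize}
Let $G$ be a cubic graph with $n$ vertices and $m=3n/2$ edges. Form $J$
by attaching a copy of $G_1$ to each vertex and a copy of $G_2$ to the
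ends of each edge, in either order. Discard any variables of degree
zero. The degrees are bounded by a constant $d$, and $\size{J}\le Ln$
for a constant $L$. We have
\[
  \lambda\opt(J)+\mu_1n+\mu_2m
  =\max_{\beta\colon V(G)\to\Tri}
   \Bigl(\sum_{v\in V(G)}\psi_1(\beta(v))
        +\sum_{uv\in E(G)}\psi_2(\beta(u),\beta(v))\Bigr).
\]

Giving the value $s$ to a maximum independent set and $t$ to the other
vertices shows that the right-hand side is at least
$\alpha(G)-\eta(n+m)$. For an arbitrary $\beta$, let
$U=\beta^{-1}(s)$ and let $e(U)$ be the number of edges inside $U$. The
expression being maximised is at most $|U|-e(U)+\eta(n+m)$. Deleting
one end of each edge inside $U$ shows that $|U|-e(U)\le\alpha(G)$.

The right-hand side is therefore within $\eta(n+m)=\gamma n/2$ of
$\alpha(G)$. With $\delta=\gamma/(2\lambda L)$, an estimate of
$\opt(J)$ within $\delta\size{J}$ gives $\alpha(G)$ within $\gamma n$.
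\end{proof}


\section{Complexity}
\label{sec:complexity}

We can now classify $\numCSP_{\Delta,g}(\Gamma)$.

\begin{theorem}
\label{thm:main}
For every Boolean constraint language $\Gamma$, there is a $\Delta_0$
such that the following holds for all $\Delta\ge\Delta_0$ and all
$g$.
\begin{itemize}
\item If $\Gamma$ is affine, then $\numCSP_{\Delta,g}(\Gamma)\in\FP$.
\item Otherwise, if $\Gamma\subseteq\IM$, then
  $\numCSP_{\Delta,g}(\Gamma)\APequiv\numBIS$.
\item Otherwise, there is a $c>1$ such that it is $\NP$-hard to
  approximate $\numCSP_{\Delta,g}(\Gamma)$ within $c^n$.
\end{itemize}
\end{theorem}

\begin{proof}
The first item, and the reduction to $\numBIS$ in the second, follow
from Theorem~\ref{thm:known}. It remains to prove hardness for
non-affine $\Gamma$. Every unary relation is affine and in $\IM$, so we
may discard the unary relations without changing which item applies.
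Let $k\ge2$ be the largest arity in $\Gamma$. Corollary~\ref{cor:split}
gives two cases.

\smallskip\noindent
\textbf{Case 1.} \emph{There is a freezer over $\Gamma$.}
Take $d$ from Proposition~\ref{prop:equality}, put
$\varepsilon=(4k)^{-2}$, and take $\Delta_0$ from
Theorem~\ref{thm:blowup}. Given $\Delta\ge\Delta_0$ and $g$, fix
$N\ge N_0$ with $\kappa\log N\ge g$. Proposition~\ref{prop:equality},
followed by Theorem~\ref{thm:blowup}(b), transforms any instance $J$
over $\Gamma$ into a $\Delta$-regular instance $I$ of girth greater
than $g$ with $Z(I)=Z(J)$. The transformation is deterministic, and $I$
has $O(|V(J)|+\size{J})$ variables.

If $\Gamma\subseteq\IM$, this gives $\numBIS$-hardness by
Theorem~\ref{thm:known}(2). Otherwise, apply it to the bounded-degree
instances of Theorem~\ref{thm:known}(3), and let $c_0$ be the constant
given there. For these instances, $|V(I)|\le L|V(J)|$ with $L$
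constant, so we can take $c=c_0^{1/L}$.

\smallskip\noindent
\textbf{Case 2.} \emph{$\Gamma$ contains a flexible relation $R$ that
is neither affine nor in $\IM$.}
Only the third item can apply. Take $d$ and $\delta$ from
Proposition~\ref{prop:opt}, choose $\varepsilon\le(4k)^{-2}$ with
$h(\varepsilon)\le\delta/4$, and take $\Delta_0$ from
Theorem~\ref{thm:blowup}. Given $\Delta\ge\Delta_0$ and $g$, fix
$N\ge\max\{N_0,8/\delta\}$ with $\kappa\log N\ge g$. Let $J$ be an
instance as in Proposition~\ref{prop:opt}. By
Theorem~\ref{thm:blowup}(a), the instance $I$ has $n=N\size{J}$
variables and satisfies
\[
  |\log Z(I)-N\opt(J)|\le\delta n/2 .
\]
Put $c=2^{\delta/2}$. If $\widehat Z$ approximates $Z(I)$ within $c^n$,
then $N^{-1}\log\widehat Z$ is within $\delta\size{J}$ of $\opt(J)$.
The result follows from Proposition~\ref{prop:opt}.
\end{proof}

For each arity $k\ge2$, Galanis and Goldberg~\cite{GG} exclude seven
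easy symmetric relations: the empty and complete relations, the two
constant singletons, equality, and even and odd parity. We now answer
their question about all the others.

\begin{corollary}
\label{cor:sym}
Let $R$ be a symmetric Boolean relation of arity $k\ge2$ that is not
one of these seven. There is a $\Delta_0$ such that, for all
$\Delta\ge\Delta_0$ and all $g$, there is a $c>1$ for which it is
$\NP$-hard to approximate $Z(H)$ within $c^n$ on $n$-vertex
$\Delta$-regular $k$-uniform hypergraphs $H$ of girth greater than $g$.
\end{corollary}

\begin{proof}
A non-empty symmetric affine relation is a coset of a subspace that is
invariant under permutations. If this subspace contains a non-constant
vector, then it contains a vector of weight two, and hence all vectors
of even weight. Otherwise it consists of constant vectors. In either
case, its symmetric cosets are among the seven relations. So $R$ is not
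affine.

A non-empty symmetric relation in $\IM$ is a constant singleton or the
complete relation, unless it satisfies an implication between two
distinct non-constant coordinates. It then satisfies all such
implications and is equality. So $R\notin\IM$, and we apply the third
item of Theorem~\ref{thm:main}, with girth greater than $\max\{g,4\}$.
\end{proof}

With randomised reductions, the girth can grow with the instance.

\begin{theorem}
\label{thm:log}
Let $\Gamma$ be a non-affine Boolean constraint language and let
$\Delta_0$ be as in the proof of Theorem~\ref{thm:main}. For each
$\Delta\ge\Delta_0$, there is a $\kappa'>0$ such that the restriction
of $\numCSP(\Gamma)$ to $n$-variable $\Delta$-regular instances of
girth greater than $\kappa'\log n$ is AP-equivalent to $\numBIS$ if
$\Gamma\subseteq\IM$, and otherwise has no FPRAS unless $\NP=\RP$.
\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:main} using the randomised
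algorithm of Theorem~\ref{thm:blowup}. When applying it to an instance
$J$, take $N$ to be the larger of $\size{J}$ and a sufficiently large
constant. Then $n=N\size{J}\le N^2$, so the girth exceeds
$(\kappa/2)\log n$. The construction and a subsequent estimate of
$Z(I)$ both succeed with probability at least
$\frac9{10}\cdot\frac34>\frac12$. Taking the median of independent
repetitions makes the error probability as small as required.

If $\Gamma\subseteq\IM$, we obtain an AP-reduction from
$\numCSP(\Gamma)$, and Theorem~\ref{thm:known}(2) gives the
equivalence. Otherwise, an FPRAS would solve an $\NP$-hard problem in
bounded-error polynomial time. This implies
$\NP\subseteq\mathbf{BPP}$, and hence $\NP=\RP$.
\end{proof}

Table~\ref{tab:summary} compares these theorems with the earlier
classifications.

\begin{table}[t]
\centering\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|l|l|}
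\hline
Instances & Languages & Inapproximability & Source\\
\hline
Unrestricted & All & No FPRAS & \cite{DGJ}\\
Degree $\le\Delta$ & With both constants & No FPRAS & \cite{DGJR}\\
Degree $\le\Delta$ & One symmetric relation & Factor $c^n$ & \cite{GG}\\
Degree $\le\Delta$ & All & Factor $c^n$ & \cite{GGY}\\
$\Delta$-regular, girth $>g$ & All & Factor $c^n$
  & Theorem~\ref{thm:main}\\
$\Delta$-regular, girth $\Omega(\log n)$ & All & No FPRAS
  & Theorem~\ref{thm:log}\\
\hline
\end{tabular}
\caption{Hardness for languages that are neither affine nor contained
in $\IM$, for sufficiently large $\Delta$. The entries ``No FPRAS''
assume $\NP\ne\RP$.}
\label{tab:summary}
\end{table}

The order of the girth in Theorem~\ref{thm:log} cannot be improved. If
$\Delta\ge3$ and all arities are at least two, then balls in the
incidence graph grow exponentially until they contain a cycle, so the
girth is $O(\log n)$.

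In Case~2 of Theorem~\ref{thm:main}, the constant $c$ is independent of
$\Delta$ and $g$. In Case~1, it may have to depend on $g$. To see this,
let $R(x,x',y,y',z,z')$ be defined by $x=x'$, $y=y'$, $z=z'$ and
$(x\wedge y)\to z$. This relation is neither affine nor in $\IM$. In a
$\Delta$-regular instance of girth greater than $g$, with
$\Delta\ge2$, the equalities form a $\Delta$-regular graph on the
variables whose cycles all have length greater than $g/2$. Every
component of this graph thus has more than $g/2$ vertices, so
$1\le Z\le2^{2n/g}$. For any fixed $c>1$, approximation within $c^n$ is
therefore trivial when $g$ is large. The same example shows that
Theorem~\ref{thm:log} cannot, in general, be strengthened to an
exponential factor.

We have not tried to optimise $\Delta_0$. It must grow exponentially
with the arity unless $\NP=\RP$, because independent sets in
$k$-uniform hypergraphs have an FPRAS for degrees up to a constant
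multiple of $2^{k/2}$~\cite{HSZ}. Finding the least degree at which
each language becomes hard on regular instances remains open, as does
extending the classification to weighted constraints.


\end{document}
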